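\documentclass[aps,prl,preprint,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Detecting recurrence domains without a recurrence threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present an algorithm that detects the recurrence domains of a noisy dynamical system from one recurrence per sampling point, with no distance threshold. Nearby points are matched in pairs, and each pair yields one rewriting rule. We prove that every slowly varying symbolic sequence obeying these rules is close to the symbolic dynamics of a phase space partition. A utility function then recovers domains of unknown number and unequal occupation in polynomial time, with an asymptotic error of optimal order. The guarantee applies to all stationary ergodic processes whose present carries finite information about their past, in any dimension and without Markov, smoothness or mixing-rate assumptions. A final application treats saddles in heteroclinic dynamics.
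\end{abstract}

\maketitle

Many complex systems evolve on two time scales. They explore one region of phase space quickly, and only rarely move on to another. Such regions occur as molecular conformations \cite{Deuflhard}, as ocean gyres \cite{Froyland} and as saddles in heteroclinic models of brain activity \cite{Rabinovich}. Following beim Graben and Hutt \cite{GH} we call them \emph{recurrence domains}. The problem is to infer from a single time series which domain is occupied at each time.

The method of Ref.~\cite{GH} reads the recurrence plot \cite{Eckmann} as a grammar that merges all points closer than a threshold $\varepsilon$. The threshold is selected by an entropy criterion that presumes equally occupied domains. Later criteria use a Markov model of the resulting symbols \cite{Markov} or the modules of the recurrence network \cite{Vega}. Transfer operator methods start instead from a chosen partition \cite{Dellnitz,Deuflhard} or kernel \cite{Sun}. Graphs that combine temporal succession with nearest neighbors have been used for exploratory analysis \cite{Mapper}.

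All these methods require a spatial resolution to be chosen, and the guarantees known to us are restricted. The threshold criteria are heuristic. The kernel bounds of Ref.~\cite{Sun} assume a Markov process. The limit theorems of Ref.~\cite{Muller} for cuts of neighborhood graphs use many more than $\ln n$ neighbors for each of $n$ independent points, and concern bottlenecks of the density rather than of the dynamics. Sharp or nearly sharp rates are known for two-state Gaussian hidden Markov models \cite{Kaddouri} and for change points of independent data with Lipschitz densities \cite{Padilla}. Change point methods for general ergodic data need visits whose length is proportional to $n$ \cite{Khaleghi}.

In this Letter we show that, for noisy data, no resolution has to be chosen. One recurrence per point already determines the domains, up to a constant multiple of the ambiguity in their definition. We also remove the assumption of equal occupation, which was left as an open problem in Ref.~\cite{GH}.

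Let $x_1,\dots,x_n$, with $n$ even, be random points in $\mathbb{R}^d$ or in any complete separable metric space. The grammar of Ref.~\cite{GH} rewrites a time index $i$ as an earlier index $j$ whenever
\begin{equation}\label{eq:rp}
 R_{ij}=\Theta(\varepsilon-\|x_i-x_j\|)=1 .
\end{equation}
Its symbols are therefore the connected components of $R$. We replace \Eq{eq:rp} by a \emph{pairing}: match the two closest points, remove them, and repeat until none is left. Ties are broken by independent random marks attached to the points, so the pairing ignores the temporal order. Pairings of nearby points are familiar from two-sample testing \cite{Rosenbaum}.

Each pair $i>j$ gives one rule $i\to j$. We call a symbolic sequence $s=s_1\dots s_n$ \emph{admissible} if $s_i=s_j$ for all pairs. Its \emph{switching rate} is
\begin{equation}
 f(s)=\frac1n\,\#\{t<n: s_t\ne s_{t+1}\}.
\end{equation}
Both notions apply to a set $S$ of times through its indicator sequence.

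As an illustration, take the six scalar values $(0,\,1.0,\,1.5,\,1.6,\,0.8,\,0.3)$. The rules are $4\to3$, $5\to2$ and $6\to1$, and they turn $123456$ into $123321$. Admissible sequences arise by merging these symbols further. Thus $113311$ is admissible with $f=1/3$, whereas the slower sequence $111222$ is not admissible.

There are $2^{n/2}$ admissible binary sequences, and most of them have no meaning in phase space. Our first result is that the slow ones do. To state it, fix a measurable partition $\xi$ of phase space into $K$ cells. It enters only the analysis and is unknown to the algorithm. Let $c_t$ be the cell of $x_t$, and let
\begin{equation}
 \delta(s)=\min_g\frac1n\,\#\{t:s_t\ne g(c_t)\}
\end{equation}
be the distance of $s$ from the nearest function of the cells. A time \emph{straddles} if its partner lies in another cell, and $b$ denotes the number of such times. Let $P$ be the law of the series. Let $Q$ be the law of a surrogate that keeps $c_1,\dots,c_n$ and redraws each $x_t$ independently from a fixed distribution $\nu_{c_t}$ on its cell. The relative entropy $D=D(P\|Q)$ measures the information that $\xi$ misses. Finally, define the empirical entropies
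\begin{equation}
 H(s|c)=-\frac1n\sum_{c,a}n_{ca}\ln\frac{n_{ca}}{n_c},\qquad
 H(s'|s)=-\frac1n\sum_{a,a'}N_{aa'}\ln\frac{N_{aa'}}{N_a}.
\end{equation}
Here $n_{ca}$ counts the non-straddling times with cell $c$ and symbol $a$, and $N_{aa'}$ counts the steps from $a$ to $a'$. Their sums over the second index are $n_c$ and $N_a$.

\emph{Theorem 1. For every $P$ and $\xi$ there is a random variable $\rho\ge b/n$ such that all admissible sequences simultaneously satisfy}
\begin{equation}\label{eq:lin}
 \delta(s)\le C_0f(s)+\rho,\qquad
 \E\rho\le\frac{40D+40K\ln(n+3)+\E b}{n},
\end{equation}
\emph{with $C_0=10^5$. For every $M$ there is also a random variable $\rho'\ge0$ such that all admissible sequences over $M$ symbols satisfy}
\begin{equation}\label{eq:ent}
 H(s|c)\le2H(s'|s)+\rho',\qquad
 \E\rho'\le\frac{2D+2M(K+M+1)\ln(n+1)}{n}.
\end{equation}

We show below that the remainders become negligible for long noisy series. Equation~(\ref{eq:lin}) then permits only a bounded number of errors per switch. The proof adapts first-moment arguments for the expansion \cite{Bollobas} and the entropy inequalities \cite{Backhausz} of random regular graphs. The added difficulty is that the constants must not depend on the number of cells or on the order in which they are visited.

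We first work under $Q$. Given the cell sequence, permuting the times within a cell preserves the law of the marked points and permutes the pairing accordingly. Condition also on the set $T$ of non-straddling times. The pairing of $T$ is then a uniform perfect matching within each cell, independently for different cells. Estimates in this setting carry over to $P$ by the variational inequality \cite{Gray}
\begin{equation}\label{eq:dv}
 \E_PZ\le D+\ln\E_Qe^{Z}.
\end{equation}

To prove \Eq{eq:ent}, fix $s$. It can respect the pairing of $T$ only if all $n_{ca}$ are even, and then does so with probability
\begin{equation}
 \prod_c\frac{(n_c/2)!}{\prod_a(n_{ca}/2)!}\,\frac{\prod_an_{ca}!}{n_c!}
 \le(n+1)^{KM}e^{-nH(s|c)/2}.
\end{equation}
We used that a multinomial coefficient with total $N$ and entropy $H$ lies between $(N+1)^{-M}e^{NH}$ and $e^{NH}$. Next, $e^{-nH(s'|s)}$ is the probability of $s$ under the Markov chain with transition probabilities $N_{aa'}/N_a$, started at $s_1$. Grouping sequences by their first symbol and transition counts gives $\sum_se^{-nH(s'|s)}\le Mn^{M^2}$. Let $Z'\ge0$ be the maximum of $nH(s|c)/2-nH(s'|s)$ over admissible $s$. Then $\E_Qe^{Z'}\le(n+1)^{KM}Mn^{M^2}$, and \Eq{eq:dv} proves the claim with $\rho'=2Z'/n$.

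To prove \Eq{eq:lin}, delete the straddling times from the time axis, which creates no additional switches. Let $s$ be binary and admissible, with $\sigma$ switches on $T$. Let $g(c)$ be a majority symbol of cell $c$, and put $J=\{t\in T:s_t\ne g(c_t)\}$. The set $J$ is a union of pairs. If it has $m_c$ points in cell $c$ and $m$ points in total, then the densities $u_t=m_{c_t}/n_{c_t}$ obey $u_t\le1/2$ and $\sum_{t\in T}u_t=m$. Put $\beta=100(\sigma+1)$ and suppose that
\begin{equation}\label{eq:bad}
 m\ge200\beta .
\end{equation}
We will extract from $J$ a large union of pairs that has a short description, and show that such a set is unlikely to exist.

Cut $T$ into consecutive windows of length $100$. Call a window \emph{broken} if it is incomplete or if $s$ is not constant on it. Broken windows contain at most $\beta$ times. The value of $g(c_t)$ splits each complete window into a large part, with at least $50$ times, and a possibly empty small part, with a fixed convention for ties. In an unbroken window, $J$ coincides with one of the two parts. Let $\mathcal F$ consist of the unbroken windows where it is the large part. Obtain $J'$ from $J$ by deleting all pairs that meet a broken window.

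As long as some window of $\mathcal F$ contains at most one point of $J'$, remove that window from $\mathcal F$, and remove the point, if any, and its partner from $J'$. To count these steps, consider the times that lie in large parts of windows of $\mathcal F$ but not in $J'$. Initially there are at most $\beta$ of them, and each step eliminates at least $49$ and creates at most one. Hence there are at most $\beta/48$ steps, and finally $|J\setminus J'|\le3\beta$.

Let $G(\mathcal F)$ be the union of the large parts of the windows in $\mathcal F$ and the small parts of all other complete windows. Then $J'\subset G(\mathcal F)$, and a comparison window by window gives $|G(\mathcal F)|\le m+\beta$. By \Eq{eq:bad},
\begin{equation}\label{eq:wit}
 |\mathcal F|\le\frac m{50},\qquad |G(\mathcal F)|\le2m,\qquad
 |G(\mathcal F)\setminus J'|\le\frac m{50},\qquad |J'|\ge0.98\,m .
\end{equation}
Moreover, $J'$ has at least two points in every window of $\mathcal F$, and it has $k_c\le m_c$ points in cell $c$.

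Now fix $g$ and the numbers $m_c$, and consider any $\mathcal F$ and $J'$ with these properties. The probability that $J'$ is a union of pairs vanishes unless all $k_c$ are even, and otherwise equals
\begin{equation}\label{eq:closed}
 \prod_c\prod_{0\le i<k_c/2}\frac{k_c-1-2i}{n_c-1-2i}
 \le\prod_{t\in J'}\sqrt{u_t}\le2^{-|J'|/2}\prod_{w\in\mathcal F}2v_w ,
\end{equation}
where $v_w=\max_{t\in w}u_t$ and thus $\sum_wv_w\le m$. Given $\mathcal F$, \Eq{eq:wit} leaves at most $100^{m/50}(1+1/100)^{2m}\le(100e)^{m/50}$ choices of $J'$. Similarly,
\begin{equation}
 \sum_{|\mathcal F|\le m/50}\ \prod_{w\in\mathcal F}2v_w
 \le100^{m/50}\prod_w\Big(1+\frac{v_w}{50}\Big)\le(100e)^{m/50}.
\end{equation}
An admissible sequence with the given $g$ and $m_c$ that satisfies \Eq{eq:bad} therefore exists with probability at most $2^{-0.49m}(100e)^{m/25}\le e^{-m/10}$.

Let $Z$ be the largest $m$ among all admissible binary sequences satisfying \Eq{eq:bad}, or zero if there is none. There are at most $(n+2)^K$ choices of $g$ and the $m_c$, so $\E_Qe^{Z/10}\le1+(n+2)^K$. By \Eq{eq:dv}, $\E_PZ\le10D+10K\ln(n+3)$. Since $\sigma=0$ forces $m=0$, every admissible binary sequence has $m\le4\cdot10^4\sigma+Z$.

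For a larger alphabet, map its symbols to $\{0,1\}$ by independent fair coins. On average this halves the number of switches. If a group of times has symbol frequencies $r_a$, and $r$ is the resulting frequency of ones, then
\begin{equation}\label{eq:coin}
 1-\max_ar_a\le1-\sum_ar_a^2=4\,\E[r(1-r)]\le4\,\E\min(r,1-r).
\end{equation}
Applying this to every cell gives $n\delta(s)\le8\cdot10^4\,nf(s)+4Z+b$. Theorem 1 follows with $\rho=(4Z+b)/n$.

Slowness can thus serve as the criterion for a meaningful encoding. For an admissible sequence with symbol frequencies $p_a$ we use the utility function
\begin{equation}\label{eq:util}
 U(s)=\alpha\Big(1-\sum_ap_a^2\Big)-f(s),
\end{equation}
which is a form of linearized Markov stability \cite{Delvenne}. The rate $\alpha>0$ specifies which time scales count as slow. We optimize approximately, by a semidefinite relaxation followed by a minimum cut, as is done for planted graph partitions \cite{MMV} and in cut improvement \cite{Andersen}. There are three steps.

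\emph{i}) Among unit vectors $y_1,\dots,y_n$ that agree on pairs and have nonnegative scalar products, minimize
\begin{equation}\label{eq:sdp}
 \mathcal E+\alpha\Big\|\frac1n\sum_ty_t\Big\|^2,\qquad
 \mathcal E=\frac1{2n}\sum_{t<n}\|y_{t+1}-y_t\|^2,
\end{equation}
to accuracy $1/n$. When symbols are represented by orthonormal vectors, this expression equals $\alpha-U(s)$.

\emph{ii}) Choose an unassigned time whose vector has the most unassigned vectors within distance $1/5$. Form a cluster from all unassigned times whose vectors lie within $2/5$ of it. Repeat to obtain clusters $\tilde S_1,\tilde S_2,\dots$.

\emph{iii}) Replace each $\tilde S_a$ by an admissible set $S_a$ that minimizes $f(S)+\alpha|S\ominus\tilde S_a|/n$, where $\ominus$ is the symmetric difference. This is a minimum cut problem. At time $t$, output the first $a$ with $t\in S_a$, or $0$ if there is none.

All steps take polynomial time, and $\alpha$ is the only input besides the data. To say what they recover, suppose that the cells of $\xi$ are grouped into domains $A_1,\dots,A_q$. The sequence of visited domains is the \emph{itinerary}. With $V_a=\{t:x_t\in A_a\}$, the distance of a set of times from the nearest union of domains is
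\begin{equation}
 \Delta(S)=\frac1n\sum_a\min\big(|V_a\cap S|,|V_a\setminus S|\big).
\end{equation}
We speak of a $(\gamma,\phi,p)$-\emph{decomposition}, with $0<\phi\le1$, if the itinerary has switching rate at most $\gamma$, every $|V_a|$ is at least $pn$, and
\begin{equation}\label{eq:cond}
 \phi\,\Delta(S_B)\le f(S_B)+\gamma,\qquad S_B=\{t:x_t\in B\},
\end{equation}
for all unions $B$ of cells. Thus $1/\gamma$ is a dwell time. Equation~(\ref{eq:cond}) is a weak conductance condition, which says that a set cutting through a domain is crossed frequently. The \emph{error} of an output is the fraction of times at which it differs from the itinerary, after the best one-to-one renaming of symbols.

\emph{Theorem 2. There are absolute constants $c_1,C_1>0$ with the following property. Suppose that the observed series has a $(\gamma,\phi,p)$-decomposition for some $\xi$, and put $\eta=\gamma+\rho+1/n$. If}
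\begin{equation}\label{eq:window}
 \frac{\eta}{c_1p^2}\le\alpha\le c_1\phi^2,
\end{equation}
\emph{then the error of the algorithm is at most $C_1\eta/\phi$.}

For the proof, first make the itinerary admissible by copying the earlier symbol of each pair to the later one. This changes at most $b/2\le n\rho/2$ symbols. From now on $V_a$ and $\Delta$ refer to the modified itinerary. Its switching rate is at most $\eta-1/n$, and its frequencies obey $p_a\ge p/2$.

By Theorem 1, an admissible set $S$ differs from some $S_B$ at a fraction $\delta\le C_0f(S)+\rho$ of the times. Then $f(S_B)\le f(S)+2\delta$, and \Eq{eq:cond} gives
\begin{equation}\label{eq:exp}
 \Delta(S)\le\frac\rho2+\delta+\frac{f(S)+2\delta+\gamma}{\phi}
 \le\Lambda\,[f(S)+\eta],\qquad\Lambda=\frac{4C_0}{\phi}.
\end{equation}
For admissible $S\subset V_a$, let $\partial S$ count the time steps inside $V_a$ with exactly one end in $S$. Let $\rho_a\ge0$ be the maximum of $\min(|S|,|V_a\setminus S|)-\Lambda\,\partial S$ over such sets. Applying \Eq{eq:exp} to the union of the maximizers yields $\sum_a\rho_a\le2n\Lambda\eta$.

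We next prune each domain to an expander, by a standard argument \cite{Krivelevich}. Write $N=|V_a|$ and assume $\rho_a<N/8$. Let $S\subset V_a$ be a largest admissible set with $|S|\le N/2$ and $\partial S\le|S|/(2\Lambda)$. The definition of $\rho_a$ gives $|S|\le2\rho_a$. We claim that every nonempty admissible $S'\subset V_a\setminus S$ with $|S'|\le|V_a\setminus S|/2$ is joined to the rest of $V_a\setminus S$ by more than $|S'|/(4\Lambda)$ steps. Otherwise maximality forces $|S\cup S'|>N/2$. The complement of $S\cup S'$ in $V_a$ has at least $N/2-\rho_a$ points, so
\begin{equation}
 N/2-\rho_a\le\Lambda\,\partial(S\cup S')+\rho_a\le N/8+2\rho_a,
\end{equation}
contrary to $\rho_a<N/8$.

The pairs in $V_a\setminus S$, joined by time steps, thus form a multigraph with degrees at most $4$ and edge expansion $h\ge1/(2\Lambda)$. By the discrete Cheeger inequality \cite{Mohar}, its Laplacian has a spectral gap of at least $h^2/8$. Let $\bar y_a$ be the mean of the $y_t$ over $V_a$, and put $W_a=\sum_{t\in V_a}\|y_t-\bar y_a\|^2$. Replacing $\bar y_a$ by the mean over $V_a\setminus S$ can only increase this sum, and each time in $S$ contributes at most $4$. Hence
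\begin{equation}
 W_a\le64\Lambda^2\sum_{t,\,t+1\in V_a}\|y_{t+1}-y_t\|^2+8\rho_a .
\end{equation}
This also holds when $\rho_a\ge N/8$, because $W_a\le N$. Summation gives
\begin{equation}\label{eq:poin}
 W:=\frac1n\sum_aW_a\le128\Lambda^2\mathcal E+16\Lambda\eta .
\end{equation}

Put $X=\sum_{a\ne a'}p_ap_{a'}\,\bar y_a\cdot\bar y_{a'}$, in which all terms are nonnegative. Since $p_a(1-\|\bar y_a\|^2)=W_a/n$, the squared mean in \Eq{eq:sdp} is at least $\sum_ap_a^2-W+X$. Comparing the computed vectors with the itinerary, which is feasible, gives $\mathcal E+\alpha X-\alpha W\le\eta$. For small $c_1$ we have $\alpha\le1/(256\Lambda^2)$, so \Eq{eq:poin} implies $\alpha W\le\mathcal E/2+\eta$. Consequently
\begin{equation}
 \mathcal E\le4\eta,\qquad X\le2\eta/\alpha,\qquad W\le3\eta/\alpha .
\end{equation}
As $\eta/\alpha\le c_1p^2$, we obtain $1-\|\bar y_a\|^2\le6c_1$ and $\bar y_a\cdot\bar y_{a'}\le4c_1$. The means of different domains are therefore at least a unit distance apart.

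Call $t\in V_a$ \emph{good} if $\|y_t-\bar y_a\|\le1/10$. At most $100nW\le300n\eta/\alpha<np/4$ times are not good, which is fewer than the good times of any one domain. As long as the good times of some domain are unassigned, the vector chosen in step \emph{ii}) is thus within $1/5$ of an unassigned good one. It is then within $3/10$ of the corresponding mean, and its cluster contains all good times of that domain and none of any other. After renaming, the first $q$ clusters obey $\sum_a|\tilde S_a\ominus V_a|\le600n\eta/\alpha$.

In step \emph{iii}) we compare $S_a$ with $V_a$. Using $\sum_af(V_a)\le2\eta$, we find
\begin{equation}\label{eq:cut}
 \sum_{a\le q}\Big[f(S_a)+\frac\alpha n|S_a\ominus\tilde S_a|\Big]\le602\eta .
\end{equation}
Hence $\sum_a|S_a\ominus V_a|\le1202n\eta/\alpha<np/4$, and $a$ is the majority symbol of the output on $V_a$. Merge all output symbols other than $1,\dots,q$ into one. The resulting sequence is admissible, with switching rate at most $602\eta$ by \Eq{eq:cut}. Applying \Eq{eq:coin} to the groups $V_a$ and then using \Eq{eq:exp} bounds its error by $4\Lambda(301\eta+\eta)$. Returning to the original itinerary adds at most $\rho/2$, which proves Theorem 2.

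We now apply this to a stationary ergodic process with marginal law $\pi$ and finite mutual information between present and past,
\begin{equation}\label{eq:info}
 I=I(x_0;\,x_{-1},x_{-2},\dots)<\infty .
\end{equation}
This holds for Markov processes whose transition density with respect to $\pi$ is bounded. It also holds for any ergodic signal $z_t\in\mathbb{R}^d$ of finite variance, such as the Lorenz flow, observed with independent white Gaussian noise of any positive amplitude, because then $I\le I(x_0;z_0)<\infty$. A decomposition of the process is defined as above, with probabilities in place of frequencies and with \Eq{eq:cond} required for all Borel sets $B$.

\emph{Corollary. If such a process has a $(\gamma,\phi,p)$-decomposition and $\gamma/(c_1p^2)<\alpha\le c_1\phi^2$, then}
\begin{equation}\label{eq:main}
 \limsup_{n\to\infty}\E[\mathrm{error}]\le C_1\gamma/\phi .
\end{equation}

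To see this, take increasingly fine finite partitions $\xi_j$ that refine the domains and generate the Borel sets, and let $\nu_c=\pi(\cdot\,|\,c)$. The chain rule for relative entropy gives
\begin{equation}
 \frac Dn=\frac1n\sum_t\big[I(x_t;x_1,\dots,x_{t-1})-I(c_t;c_1,\dots,c_{t-1})\big]\longrightarrow I-I_j,
\end{equation}
where $I_j$ is the information (\ref{eq:info}) of the cell sequence. Mutual information is continuous along increasing $\sigma$-fields \cite{Gray}, so $I_j\to I$.

To bound $b$, fix $j$ and $\zeta>0$. Choose compact subsets of the cells with total probability at least $1-\zeta$. Their mutual distances exceed some $r>0$, and their union is covered by finitely many, say $L$, sets of diameter at most $r$. Each of these sets contains at most one sample whose partner is farther away than $r$, since closer points are matched first. Hence $\E b\le L+2\zeta n$, so $\E b/n\to0$ and $\limsup_n\E\rho\le40(I-I_j)$.

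By the ergodic theorem, the observed series eventually has a $(\gamma+\zeta,\phi,p-\zeta)$-decomposition for $\xi_j$. For small $\zeta$, Theorem 2 then applies on the event $\rho\le\zeta$, whose complement has probability at most $\E\rho/\zeta$. Letting first $n\to\infty$, then $j\to\infty$ and finally $\zeta\to0$ proves \Eq{eq:main}.

The order $\gamma/\phi$ cannot be improved by any method. Consider a Markov chain on the path $1$--$2$--$3$, with probability flow $\gamma/2$ in each direction along each edge. Give the middle state the weight $\gamma/\phi\le1/3$ and the outer states equal weights. Then both $\{1,2\},\{3\}$ and $\{1\},\{2,3\}$ are $(\gamma,\phi,1/3)$-decompositions. Their itineraries differ at a fraction $\gamma/\phi$ of the times, so every output has asymptotic error at least $\gamma/(2\phi)$ for one of them.

No choice of threshold gives the original grammar a guarantee like \Eq{eq:main}. Take the domains $\{0,2\}$ and $\{3,5\}$ on the real line. At every step, change the domain with probability $\gamma$ and draw a point uniformly from the current domain. This is a $(\gamma,1,1/2)$-decomposition, so our error is $O(\gamma)$ for small $\gamma$. Depending on $\varepsilon$, \Eq{eq:rp} yields four symbols, the three symbols $\{0\},\{2,3\},\{5\}$, or a single symbol. In each case the error tends to $1/2$, whichever criterion \cite{GH,Markov} selects $\varepsilon$.

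Theorems 1 and 2 do not assume stationarity, and we finally apply them to heteroclinic dynamics. Let $x_t$ be a bounded deterministic signal $z_t\in\mathbb{R}^d$ plus white Gaussian noise, and write $\mu_z$ for the noise law centered at $z$. Let $z^1,\dots,z^q$, $q\ge2$, be saddle points. Assume that, for every $r>0$, all but $o(n)$ steps have both ends within $r$ of the same saddle, as for an orbit attracted to a heteroclinic cycle. The fractions $p_a$ of time spent near the saddles may be unequal and need not converge. We assume only that they are eventually at least $2p$. Take the Voronoi cells $A_a$ of the saddles as domains, and let $\theta=\max_a[1-\mu_{z^a}(A_a)]<1/2$.

With $\xi_j$ as before and $\nu_c=\mu_0(\cdot\,|\,c)$, each time contributes to $D$ the difference between $D(\mu_{z_t}\|\mu_0)$ and the relative entropy of the cell probabilities. This difference is continuous in $z_t$ and decreases to zero as $j\to\infty$, uniformly on compact sets by Dini's theorem. The proof that $\E b/n\to0$ still applies, because the $\mu_{z_t}$ are uniformly absolutely continuous with respect to $\mu_0$. For every union $B$ of cells, the law of large numbers gives
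\begin{equation}
 f(S_B)=\sum_a2p_a\,\mu_{z^a}(B)\,[1-\mu_{z^a}(B)]+o(1)\ge\Delta(S_B)-\theta-o(1),
\end{equation}
where we used $2u(1-u)\ge\min(u,1-u)$. The itinerary switches at rate at most $2\theta+o(1)$. The series therefore eventually has a $(3\theta,1,p)$-decomposition. As in the Corollary, the limiting expected error is at most $3C_1\theta$ whenever $3\theta/(c_1p^2)<\alpha\le c_1$.

To summarize, $n/2$ rewriting rules together with the order of time suffice to detect recurrence domains in noisy data. The algorithm needs neither a threshold, a partition, nor the number of domains. Its one parameter is a rate that separates the slow from the fast dynamics, and this rate need not be adjusted as the series grows. For every stationary ergodic process with finite information and sufficiently separated time scales, the limiting error has the optimal order $\gamma/\phi$.

Several questions remain. The constants in \Eq{eq:lin} and Theorem 2 are very conservative, and we have not tested the algorithm numerically. Semidefinite programming costs more than the original grammar, and methods tailored to a parametric model \cite{Kaddouri} can be more accurate within that model. Finally, noise-free chaotic data violate \Eq{eq:info}. They can be treated by adding noise, but its amplitude then reintroduces a resolution.

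\end{document}
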